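\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title[Limits and second-order asymptotics on series--parallel graphs]
{Distance and resistance on random series--parallel graphs: almost-sure limits and second-order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_n(p)$ and $R_n(p)$ be the distance and the effective resistance across the random series--parallel graph of depth $n$. Ding, He, Liang, and Zheng (2026) showed that their logarithms equal $nv_D(p)+o(n)$ and $nv_R(p)+o(n)$, and that $v_R(\frac12+\delta)\sim\kappa_0\delta^{2/3}$. We sharpen both results. The variables $e^{-nv_D}D_n$, for $p>1/2$, and $e^{-nv_R}R_n$, for $p\ne1/2$, converge almost surely and exponentially fast to finite positive limits. This also gives asymptotic equivalents of the first moments. Near criticality we prove that $v_R(\frac12+\delta)=\kappa_0\delta^{2/3}+\kappa_1\delta^{4/3}+O(\delta^{5/3}|\log\delta|^C)$, with an explicit formula for $\kappa_1$, and we identify the rescaled limit law as the sharp front of a degenerate Fisher--KPP equation.
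\end{abstract}
\maketitle

\section{Introduction}

A homogeneous random recursion usually grows or decays exponentially. The exponent is only a coarse description of it. One also wants to know whether the rescaled system settles down, and what its limit looks like when the exponent is close to zero.

In the random series--parallel graph of Hambly and Jordan~\cite{HJ}, each edge is repeatedly doubled, in series with probability $p$ and in parallel otherwise. Write $D_n(p)$ and $R_n(p)$ for the distance and the effective resistance across the graph after $n$ steps. Ding, He, Liang, and Zheng~\cite[Theorems 1.1--1.3]{DHLZ} proved that $n^{-1}\log D_n(p)$ and $n^{-1}\log R_n(p)$ converge almost surely to constants $v_D(p)$ and $v_R(p)=-v_R(1-p)$. They showed that $\E D_n(p)$ and $\E R_n(p)$ have exponential rates $v_D(p)$ and $v_R(p)\vee\log(2p)$, and that $v_R(\frac12+\delta)\sim\kappa_0\delta^{2/3}$. Two questions follow.
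\begin{enumerate}
\item How large are the $o(n)$ corrections? Does division by $e^{nv}$ produce a nondegenerate limit?
\item How accurate is the approximation $\kappa_0\delta^{2/3}$? Does the differential equation that determines $\kappa_0$ also describe the law of the resistance?
\end{enumerate}

On the first question, the closest result is due to Neroli~\cite{Ner}, who proved convergence of the rescaled distance and resistance on critical percolation clusters of hierarchical lattices. There every replacement graph has terminal distance at least two, and the limiting distance has all negative moments. Both properties fail in the present model. On the second question, the differential equation is the travelling-wave equation for the scaling limit found by Morfe~\cite{Mor}. The comparison in~\cite{DHLZ} uses its solutions at noncritical speeds and yields the leading term only.

We answer both questions. Our three theorems strengthen Theorems 1.1, 1.2, and 1.3 of~\cite{DHLZ}, respectively.

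\subsection{Main results}

Attach independent Bernoulli$(p)$ variables $\xi_u$ to the finite binary words $u$. The graph $\mathcal G_0$ is one edge $e_\varnothing$. To obtain $\mathcal G_{k+1}$ from $\mathcal G_k$, replace every edge $e_u$ by edges $e_{u0},e_{u1}$, placed in series if $\xi_u=1$ and in parallel if $\xi_u=0$. The quantities $D_n$ and $R_n$ are measured in $\mathcal G_n$ between the ends of $e_\varnothing$, with unit lengths and resistances.

We write $Z_n$ for either quantity and $v$ for its speed. Put $\Pi(x,y)=x\wedge y$ for distance and $\Pi(x,y)=xy/(x+y)$ for resistance. Let $\Gamma(x,y)$ equal $x+y$ with probability $p$ and $\Pi(x,y)$ otherwise. The limit laws will solve
\begin{equation}\label{eq:rde}
 \Gamma(V,V')\overset{\mathrm d}=\varrho V,\qquad V\ge0,\quad \E V=1,\quad \E V^2<\infty,
\end{equation}
where $\Gamma,V,V'$ are independent and $V'$ is a copy of $V$.

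\begin{theorem}[Almost-sure limits]\label{thm:limit}
Let $Z_n=D_n(p)$ with $1/2<p<1$, or $Z_n=R_n(p)$ with $p\in(0,1)\setminus\{1/2\}$. There are a constant $c>0$ and a random variable $Z_\infty\in(0,\infty)$ without atoms such that
\begin{equation}\label{eq:as}
 \log Z_n=nv+\log Z_\infty+O(e^{-cn})\qquad\text{a.s.}
\end{equation}
If $p>1/2$, then $e^{-nv}Z_n\to Z_\infty$ exponentially fast in $L^s$ for every $1\le s<\infty$. In that case the only solution of \eqref{eq:rde} is $\varrho=e^v$, $V\overset{\mathrm d}=Z_\infty/\E Z_\infty$.
\end{theorem}

\begin{theorem}[First-moment asymptotics]\label{thm:moment}
For $1/2<p<1$, both quantities satisfy $\E Z_n=e^{nv}(\E Z_\infty+O(e^{-cn}))$. For $0<p<1/2$, there is $C(p)\in(0,\infty)$ such that
\[
 \E R_n(p)\sim C(p)\times
 \begin{cases}
 e^{nv_R(p)},&v_R(p)>\log(2p),\\
 n(2p)^n,&v_R(p)=\log(2p),\\
 (2p)^n,&v_R(p)<\log(2p).
 \end{cases}
\]
\end{theorem}

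By \cite[Proposition 4.1 and Appendix A]{DHLZ}, there is a least $\lambda=\lambda_*>0$ for which
\[
 W^2W'-\lambda W+u(1-u)=0,\quad W>0\quad\text{on }(0,1),\qquad W(0)=W(1)=0
\]
has a solution in $C([0,1])\cap C^1((0,1))$, and this solution $W_*$ is unique. Put
\[
 a=2\zeta(3),\qquad \kappa_0=2\zeta(3)^{1/3}\lambda_*.
\]
Let $\Psi$ be the cumulative distribution function (CDF) that vanishes on $(-\infty,0]$ and satisfies $\zeta(3)^{1/3}\int_0^{\Psi(z)}\dd u/W_*(u)=z$ for $z>0$. Its density $q$ solves
\begin{equation}\label{eq:ode}
 aqq'+2\Psi(1-\Psi)=\kappa_0q.
\end{equation}
For $z\ge0$, define
\[
 \psi(z)=\exp\Bigl(-\int_0^z\frac{2\Psi(1-\Psi)}{aq^2}\Bigr),\qquad
 N=2\zeta(5)\,qq''+\bigl(\zeta(5)-\zeta(2)\zeta(3)\bigr)(q')^2,
\]
and set
\begin{equation}\label{eq:kappa1}
 \kappa_1=\frac{\int_0^\infty\bigl(2\zeta(2)\psi q^2-\psi'N\bigr)\dd z}{\int_0^\infty\psi q\dd z}.
\end{equation}
These objects are well defined by Appendix~\ref{app}.

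\begin{theorem}[Resistance near criticality]\label{thm:critical}
There is $C<\infty$ such that, as $\delta\downarrow0$,
\begin{equation}\label{eq:two-term}
 v_R\bigl(\tfrac12+\delta\bigr)=-v_R\bigl(\tfrac12-\delta\bigr)
 =\kappa_0\delta^{2/3}+\kappa_1\delta^{4/3}+O\bigl(\delta^{5/3}|\log\delta|^C\bigr).
\end{equation}
Moreover, if $R_\infty$ is the limit in Theorem~\ref{thm:limit} at $p=\frac12+\delta$, there are constants $s_\delta$ with
\begin{equation}\label{eq:profile}
 \sup_{z\in\R}\Bigl|\Pp\bigl(\delta^{1/3}(s_\delta-\log R_\infty)\le z\bigr)-\Psi(z)\Bigr|
 =O\bigl(\delta^{2/3}|\log\delta|^C\bigr).
\end{equation}
\end{theorem}

\begin{remark}
We do not evaluate $\kappa_1$ or determine its sign, and we do not claim that the error terms are optimal. The number of solutions of $v_R(p)=\log(2p)$ in $(0,1/2)$ also remains open.
\end{remark}

\subsection{Proof outline}

For Theorem~\ref{thm:limit}, we place a solution of \eqref{eq:rde} on the tree and linearize the recursion around it. By concavity, the linearization $\cM$ dominates the recursion. A monotonicity argument bounds the iterates of its adjoint without using negative moments. A second-moment computation then shows that $\cM$ has a spectral gap, which we transfer to the nonlinear recursion. Theorem~\ref{thm:moment} follows with the help of a fractional moment bound.

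Theorem~\ref{thm:limit} provides an exact travelling wave $F$ for the CDF of $-\log R_n$. Write $\delta=\eps^3$ and $G(x)=\Psi(\eps x)$. Sliding $F$ against perturbations of $G$ shows that $F-G$ is at most of order $\eps^2$, up to logarithms. We then test the equation for $F-G$ against $\psi(\eps x)$. The linear term cancels to leading order because $\psi$ solves the adjoint of the linearized equation. The quadratic term could still be as large as $\eps^4$, the order we want to compute, and an energy estimate gains one more factor of $\eps$. Near the edge $x=0$ the continuum approximation fails, but the contribution of this region is fixed by an exact conservation law.

\subsection{Further related work}

At $p=1/2$, limit laws for $\log D_n$ and $\log R_n$ were obtained in~\cite{AC} and~\cite{CDS,Mor}, respectively. The near-critical rate for distance was found in~\cite{CDDS}, and resistances under general random replacement rules are studied in~\cite{GGP}. Stationary laws for other hierarchical metrics appear in~\cite{KKT}.

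Several of our tools are borrowed. Solving \eqref{eq:rde} in a compact set of laws with moment bounds is the method used in~\cite{Ner}, and the stationary tree is the recursive tree process of~\cite{AB}. The spectral argument follows the quasi-compactness scheme for positive operators~\cite{HH}. The CDF recursion and its leading-order expansion come from~\cite{Mor,DHLZ}. Our barriers adapt those of Fife and McLeod~\cite{FM}, and we apply them through the sliding method~\cite{BN}.

\subsection{Organization and conventions}

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:limit} proves Theorems~\ref{thm:limit} and~\ref{thm:moment}, and Section~\ref{sec:critical} proves Theorem~\ref{thm:critical}. The facts about \eqref{eq:ode} are proved in Appendix~\ref{app}. The positive constants $c,C$ may vary between occurrences. They may depend on $p$ in Section~\ref{sec:limit}, but not in Section~\ref{sec:critical}.

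\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted networks}

Let $\Gamma_u(x,y)$ be $x+y$ if $\xi_u=1$ and $\Pi(x,y)$ otherwise, and let $\mathcal F_k=\sigma(\xi_u:|u|<k)$. For nonnegative edge weights $\mathbf x=(x_u)_{|u|=k}$, let $Z_k(\mathbf x)$ be the distance or resistance across $\mathcal G_k$. It is a composition of the maps $\Gamma_u$, so it is concave, nondecreasing, and homogeneous of degree one.

For $x\ge0$ and $y>0$, let $\partial\Gamma(x,y)$ be the right derivative in $x$. It equals $1$, $\mathbf 1_{\{x<y\}}$, or $y^2/(x+y)^2$. The right derivative $\partial_uZ_k$ in $x_u$ is the product of these factors along the path from $u$ to the root. It lies in $[0,1]$ and is nonincreasing in $x_u$.

Replacing every $\xi_u$ by $1-\xi_u$ gives the duality \cite[Lemma 2.5]{DHLZ}
\begin{equation}\label{eq:duality}
 R_n(1-p)=1/R_n(p)\qquad\text{for all }n.
\end{equation}

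\subsection{Stationary solutions}

\begin{lemma}\label{lem:stationary}
Let $1/2<p<1$. The sequence $Z_n/\E Z_n$ is bounded in every $L^s$, $s<\infty$, and \eqref{eq:rde} has a solution. For every solution, $1<\varrho<2$, the variable $V$ is positive and has no atoms, and $0<\Pp(V\le x)<1$ for all $x>0$.
\end{lemma}

\begin{proof}
Set $K_1=1$ and $K_m=2^m((2p)^m-2p)^{-1}\max_{0<i<m}K_iK_{m-i}$ for $m\ge2$. Let $\mathcal C$ be the set of mean-one laws on $[0,\infty)$ whose $m$th moment is at most $K_m$ for every $m$. This set is convex and weakly compact, and it contains the point mass at $1$. If $V$ has its law in $\mathcal C$, then $\E\Gamma(V,V')\ge2p$. Since $\Pi(x,y)^m\le x^{m-1}y$, we also have
\[
 \E\Gamma(V,V')^m\le2pK_m+2^m\max_{0<i<m}K_iK_{m-i}=(2p)^mK_m .
\]
Thus passing to the law of $\Gamma(V,V')/\E\Gamma(V,V')$ is a continuous map of $\mathcal C$ into itself. Iteration gives the moment bounds, and the Schauder--Tychonoff theorem gives a solution.

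For any solution, $2p\le\varrho\le1+p$. The number $z=\Pp(V=0)<1$ satisfies $z=pz^2+(1-p)(2z-z^2)$, so $z=0$. Let $m=\sup_x\Pp(V=x)$. Conditioning on one input gives
\[
 \Pp(\varrho V=x)\le m\bigl(p\,\Pp(V<x)+2(1-p)\Pp(V\ge x)\bigr)\le m\max\{p,2(1-p)\},
\]
whence $m=0$. Finally, $\Pp(V\le x)>0$ implies $\Pp(V\le x/\varrho)>0$, and $\Pp(V\ge x)>0$ implies $\Pp(V\ge2x/\varrho)>0$.
\end{proof}

\subsection{The resistance CDF operator}

Fix $0<\delta<1/2$. Put $g_\pm(x,y)=\pm\log(e^{\pm x}+e^{\pm y})$, and note that $g_++g_-=x+y$. Let $j(s)=-\log(1-e^{-s})$. This is an involution of $(0,\infty)$ with $|j'(s)|=1/(e^s-1)$. Define the symmetric region
\[
 \Omega=\{(s,t)\in(0,\infty)^2:e^{-s}+e^{-t}>1\}=\{(s,t):s>0,\ 0<t<j(s)\}.
\]
For a bounded, continuous, nondecreasing function $F$, set
\begin{equation}\label{eq:T}
\begin{aligned}
 I_\pm(x)&=\tfrac12(\mathrm dF\otimes\mathrm dF)\{(x\pm s,x\pm t):(s,t)\in\Omega\},\\
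 \cT F&=F+(1+2\delta)I_+-(1-2\delta)I_-+2\delta F(1-F).
\end{aligned}
\end{equation}
If $Y,Y'$ are independent with continuous CDF $F$, then
\[
 \Pp(g_+(Y,Y')\le\cdot\,)=F^2-2I_-,\qquad \Pp(g_-(Y,Y')\le\cdot\,)=2F-F^2+2I_+ .
\]
Hence $\cT$ is the CDF update for $-\log R_n(\frac12+\delta)$, as in \cite[Lemma 2.6]{DHLZ}. In this case both $2\int I_+$ and $2\int I_-$ equal $\E\log(1+e^{-|Y-Y'|})$. This gives the conservation law
\begin{equation}\label{eq:mass}
 \int_\R(\cT F-F)=2\delta\int_\R\bigl(F(1-F)+I_++I_-\bigr).
\end{equation}

\begin{lemma}\label{lem:difference}
Let $F,G$ be bounded, continuous, and nondecreasing, and put $H=(F+G)/2$. Then $\cT F-\cT G=\cK_H(F-G)+d_H\,(F-G)$, where
\begin{align*}
 \cK_H\phi(x)&=(1+2\delta)\int_x^\infty\phi(x+j(y-x))\dd H(y)+(1-2\delta)\int_{-\infty}^x\phi(x-j(x-y))\dd H(y),\\
 d_H&=(1+2\delta)(1-H(\infty))+(1-2\delta)H(-\infty).
\end{align*}
For bounded $f$ and integrable $\phi$,
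\begin{equation}\label{eq:adjoint}
 \int f\,\cK_H\phi=\iint\phi(x)(\Lambda_++2\delta\Lambda_-)(x,y)\dd H(y)\dd x,
\end{equation}
where $\Lambda_\pm=f(g_-)\partial_xg_-\pm f(g_+)\partial_xg_+$.
\end{lemma}

\begin{proof}
Let $\phi=F-G$. By the symmetry of $\Omega$, the differences of the terms $I_+$ and of the terms $I_-$ are, respectively,
\[
 \int_x^\infty\bigl[\phi(x+j(y-x))-\phi(x)\bigr]\dd H(y),\qquad
 \int_{-\infty}^x\bigl[\phi(x)-\phi(x-j(x-y))\bigr]\dd H(y).
\]
Also $F(1-F)-G(1-G)=(1-2H)\phi$. The multiples of $\phi(x)$ add up to $d_H\phi(x)$. For \eqref{eq:adjoint}, use Fubini's theorem. Then substitute $x=g_-(x',y)$ in the first integral and $x=g_+(x',y)$ in the second. In both cases the argument of $\phi$ becomes $x'$, which ranges over $\R$.
\end{proof}

\section{Proof of Theorems~\ref{thm:limit} and~\ref{thm:moment}}\label{sec:limit}

Until Section~\ref{sec:remaining}, fix $1/2<p<1$ and any solution of \eqref{eq:rde}. By Kolmogorov's theorem, the environment extends to a family $(\xi_u,V_u)_u$ with $V_\varnothing=V$ and $\varrho V_u=\Gamma_u(V_{u0},V_{u1})$. Its subtrees rooted at level $k$ are independent copies of the whole family, and they are independent of $\mathcal F_k$.

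Let $L^2$ be the complex Hilbert space of square-integrable functions of this family, with norm $\|\cdot\|$. For $Y\in L^2$, write $Y_u$ for the same function of the subtree at $u$.

\subsection{The linearized recursion}

For $|u|=k$, put $\theta_u=\varrho^{-k}\partial_uZ_k(\mathbf V)$, where $\mathbf V=(V_w)_{|w|=k}$. Let $\theta_u^x$ be the same quantity with $V_u$ replaced by $x\ge0$. In each factor $\partial\Gamma$ of this product, the second argument is positive, atomless, and independent of the first. Hence $\partial_uZ_k$ is almost surely continuous at $\mathbf V$, and also at the point obtained by replacing $V_u$ with $0$.

Define $\cM Y=\theta_0Y_0+\theta_1Y_1$. The chain rule, Euler's identity, and concavity give
\begin{equation}\label{eq:M}
 \cM^kY=\sum_{|u|=k}\theta_uY_u,\qquad \cM V=V,\qquad
 \varrho^{-k}Z_k\bigl((Y_u)_{|u|=k}\bigr)\le\cM^kY\quad(Y\ge0).
\end{equation}

\begin{lemma}\label{lem:left}
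We have $C_*:=\sup_k\sum_{|u|=k}\E\theta_u^0<\infty$. Moreover, there is a bounded function $\omega>0$ such that $\pi(Y):=\E[\omega(V)Y]$ satisfies $\pi\circ\cM=\pi$ and $\pi(V)=1$.
\end{lemma}

\begin{proof}
For bounded $f$ on $[0,\infty)$, let
\[
 \mathcal Pf(x)=\frac2\varrho\,\E\bigl[\partial\Gamma(x,V)f(\Gamma(x,V)/\varrho)\bigr].
\]
Then $\E[f(V)\cM Y]=\E[\mathcal Pf(V)Y]$, and $\omega_k:=\mathcal P^k1$ is given by $\omega_k(x)=\sum_{|u|=k}\E\theta_u^x$. This function is nonincreasing, and $\E[V\omega_k(V)]=\E\cM^kV=1$. Therefore $\omega_k(t)\le C_t:=1/\E[V\mathbf 1_{\{V\le t\}}]<\infty$ for every $t>0$. Choose $t$ so small that $2(1-p)+2p\,\Pp(V\le\varrho t)\le1$. Then
\[
 \varrho\,\omega_{k+1}(0)=2p\,\E\omega_k(V/\varrho)+2(1-p)\omega_k(0)\le\omega_k(0)+2C_t .
\]
Since $\varrho>1$, this proves $C_*<\infty$.

By Helly's theorem, the Ces\`aro means of $(\omega_k)$ have a pointwise subsequential limit $\omega$, which is nonincreasing. Bounded convergence gives $\mathcal P\omega=\omega$ and $\E[V\omega(V)]=1$. In particular, $\omega>0$ near $0$. The parallel term of $\mathcal P$ shows that $\omega(x)\ge\frac{1-p}{2\varrho}\Pp(V>x)\,\omega(x/\varrho)$, so $\omega>0$ everywhere.
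\end{proof}

\begin{proposition}\label{prop:gap}
For all $Y\in L^2$ and $k\ge0$, we have $\|\cM^kY-\pi(Y)V\|\le Ce^{-ck}\|Y\|$.
\end{proposition}

\begin{proof}
Expand the square of the sum in \eqref{eq:M}. The terms with $u=u'$ and those with $u\ne u'$ give
\[
 \|\cM^kY\|^2=\E\bigl[d_k(V)|Y|^2\bigr]+\E\bigl[b_k(V,V')Y\overline{Y'}\bigr].
\]
Here $(V',Y')$ is an independent copy of $(V,Y)$, the function $b_k$ is bounded and does not depend on $Y$, and $d_k(x)=\sum_u\E(\theta_u^x)^2\le C_*\varrho^{-k}$. So $(\cM^k)^*\cM^k$ is the sum of a Hilbert--Schmidt operator and an operator of norm at most $C_*\varrho^{-k}$. By the $C^*$-identity in the Calkin algebra, the essential norm of $\cM^k$ is at most $(C_*\varrho^{-k})^{1/2}$. The essential spectral radius of $\cM$ is therefore at most $\varrho^{-1/2}<1$.

The same bound holds for the rank-one perturbation $\cM_0=\cM-\pi(\cdot)V$, whose powers are $\cM^k-\pi(\cdot)V$. Spectral values beyond the essential spectral radius are eigenvalues. It thus suffices to exclude $\cM_0Y=\sigma Y$ with $|\sigma|\ge1$ and $Y\ne0$.

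For such $Y$, applying $\pi$ gives $\pi(Y)=0$, so $\cM Y=\sigma Y$. Then
\[
 \pi(|Y|)\le\pi(|\cM Y|)\le\pi(\cM|Y|)=\pi(|Y|),
\]
and $|\cM Y|=\cM|Y|$ almost surely. On the event $\{\xi_\varnothing=1\}$, which is independent of $(Y_0,Y_1)$, this reads $|Y_0+Y_1|=|Y_0|+|Y_1|$. As $Y_0,Y_1$ are independent copies of $Y$, the argument of $Y$ is deterministic on $\{Y\ne0\}$. This contradicts $\pi(Y)=0$.
\end{proof}

\subsection{From the spectral gap to exponential convergence}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:moment} for $p>1/2$]
Put $A_n=\varrho^{-n}Z_n$ and $c_n=\pi(A_n)$.

\emph{Step 1: Convergence in $L^2$.}
By \eqref{eq:M}, $0\le A_{n+k}\le\cM^kA_n$. Hence $c_n$ decreases to a limit $c_\infty$, and $\|A_n\|\le\|\cM^n1\|\le C$. Let $m=\lfloor n/2\rfloor$. Proposition~\ref{prop:gap} gives $\cM^{n-m}A_m\to c_\infty V$ in $L^2$. The difference $\cM^{n-m}A_m-A_n$ is nonnegative, and its image under $\pi$ is $c_m-c_n\to0$. Since $\omega>0$, it tends to zero in probability. So $A_n\to c_\infty V$ in probability, and by domination in $L^2$. Jensen's inequality gives $1=\varrho^{-n}\E Z_n(\mathbf V)\le\E A_n$, so $c_\infty\ge1$.

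It follows that $\varrho=e^v$, and we set $Z_\infty=c_\infty V$. The solution of \eqref{eq:rde} was arbitrary, so this also proves uniqueness.

\emph{Step 2: The rate.}
Let $\Delta_n=A_n-c_nV$, so that $\pi(\Delta_n)=0$ and $\|\Delta_n\|\to0$. Fix $k$, and let $\boldsymbol\Delta_n=(\Delta_{n,u})_{|u|=k}$. Then
\[
 A_{n+k}-c_nV=\sum_{|u|=k}\theta_{n,u}\Delta_{n,u},\qquad
 \theta_{n,u}=\varrho^{-k}\int_0^1\partial_uZ_k(c_n\mathbf V+t\boldsymbol\Delta_n)\dd t .
\]
In the distance case this is valid because distinct paths have distinct lengths at $t=0$, and hence for all but finitely many $t$. Define $\theta_{n,u}^0$ in the same way with the $u$th coordinate set to $0$. By the continuity noted above, $\theta_{n,u}\to\theta_u$ and $\theta_{n,u}^0\to\theta_u^0$ in probability. All these variables lie in $[0,\varrho^{-k}]$.

We expand the square of $\sum_u(\theta_{n,u}-\theta_u)\Delta_{n,u}$. For the diagonal terms we use
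\[
 |\theta_{n,u}-\theta_u|^2\le\varrho^{-k}(\theta_{n,u}^0+\theta_u^0),
\]
whose right side is independent of $\Delta_{n,u}$. By Cauchy--Schwarz and independence, a term with $u\ne u'$ has expectation at most $\|\theta_{n,u}-\theta_u\|\,\|\Delta_n\|^2$. Thus, as $n\to\infty$,
\[
 \|A_{n+k}-c_nV-\cM^k\Delta_n\|^2\le\bigl(2C_*\varrho^{-k}+o(1)\bigr)\|\Delta_n\|^2 .
\]
The bounded map $Y\mapsto Y-\pi(Y)V$ sends $A_{n+k}-c_nV$ to $\Delta_{n+k}$. With Proposition~\ref{prop:gap}, we obtain
\[
 \|\Delta_{n+k}\|\le C\bigl(e^{-ck}+\varrho^{-k/2}+o(1)\bigr)\|\Delta_n\|,
\]
where $C$ does not depend on $k$. Fixing $k$ large shows that $\|\Delta_n\|$ decays exponentially. So does $c_n-c_{n+k}=-\pi(A_{n+k}-c_nV)\le C_k\|\Delta_n\|$, and therefore so does $\|A_n-Z_\infty\|$.

Borel--Cantelli and $Z_\infty>0$ give \eqref{eq:as}. Interpolation with the moment bounds of Lemma~\ref{lem:stationary} gives the rate in $L^s$. The case $s=1$ yields the expansion of $\E Z_n$.
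\end{proof}

\subsection{Remaining parameter range}\label{sec:remaining}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:moment} for $p<1/2$]
Theorem~\ref{thm:limit} follows from \eqref{eq:duality}. Put $\sigma=e^{v_R(p)}<1$ and $B_n=\sigma^{-n}R_n$. Let $B_n'$ be an independent copy, and let $b_n=\E\Pi(B_n,B_n')$. Iterating $\E R_{n+1}=2p\,\E R_n+(1-p)\sigma^nb_n$ gives
\begin{equation}\label{eq:renewal}
 \E R_n=(2p)^n+(1-p)\sum_{i<n}(2p)^{n-1-i}\sigma^ib_i .
\end{equation}
For $0<s<1$ and $M>0$, we have $\Pi(x,y)^s\le M^s+x^s\mathbf 1_{\{y>M\}}$. Hence
\[
 \sigma^s\E B_{n+1}^s\le\bigl(2p+\sup_m\Pp(B_m>M)\bigr)\E B_n^s+M^s .
\]
The sequence $(B_n)$ is tight by Theorem~\ref{thm:limit}. Consequently $\E B_n^s$ is bounded if $2p<\sigma^s$, and in all cases $\E R_n^s\le e^{o(n)}(2p\vee\sigma^s)^n$.

If $2p\le\sigma$, take $s=3/4$. Then $\Pi(B_n,B_n')\le(B_nB_n')^{1/2}$ is bounded in $L^{3/2}$, so $b_n$ has a finite positive limit. Now \eqref{eq:renewal} gives the first two cases. If $2p>\sigma$, take $s=1/2$. Then $\sigma^ib_i\le(\E R_i^{1/2})^2\le e^{o(i)}(4p^2\vee\sigma)^i$, so $\sum_i(2p)^{-i}\sigma^ib_i$ converges. This gives the third case.
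\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

In this section $\delta=\eps^3$ is small and $\ell=\log(1/\eps)$. We write $\tO(\eps^m)$ for a quantity bounded by $C\eps^m\ell^C$. Put $v=v_R(\frac12+\delta)\in(0,\log2)$ and $G(x)=\Psi(\eps x)$. Let $F$ be any translate of the CDF of $-\log R_\infty$. By Theorem~\ref{thm:limit} and Lemma~\ref{lem:stationary}, $F$ is continuous and
\begin{equation}\label{eq:wave}
 \cT F(x)=F(x+v),\qquad 0<F<1,\qquad \sup_xe^{-x}F(x)<\infty .
\end{equation}

\subsection{Preliminaries}

The linearization of \eqref{eq:ode} is
\[
 \cL\chi=a(q\chi')'-\kappa_0\chi'+2(1-2\Psi)\chi .
\]
Put $\mu=\kappa_0/(2a)$, and define $z_0$ by $\Psi(z_0)=3/4$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:ode}
\textup{(a)} The function $\Psi$ is smooth on $[0,\infty)$, with $q(0)=0$ and $q'(0)=2\mu$. The functions $1-\Psi,q,q',\dots,q^{(4)}$ are $O(e^{-cz})$, and $q(z)\ge c(z\wedge1)e^{-Kz}$ for some $K>0$.

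\textup{(b)} The function $\psi$ is smooth on $[0,\infty)$. It and its first three derivatives decay faster than any exponential, and
\begin{equation}\label{eq:adjoint-ode}
 a(q\psi')'+\kappa_0\psi'+2(1-2\Psi)\psi=0 .
\end{equation}

\textup{(c)} There is a positive continuous function $\chi_1$ on $(0,\infty)$, smooth on $(0,z_0]$ and equal to a constant at least $2\mu$ on $[z_0,\infty)$, with $\cL\chi_1\le-1$ on both intervals. As $z\downarrow0$, we have $\chi_1\to\mu$, $\chi_1'=O(|\log z|)$, and $\chi_1^{(m)}=O(z^{1-m})$ for $2\le m\le4$.
\end{proposition}

Modify $\chi_1$ near $z_0$ to obtain a smooth positive function $\chi_0$. Then $\cL\chi_0\le-1+C_0q$ for some $C_0>0$.

\begin{lemma}\label{lem:taylor}
Write $z=\eps x$ and $J=[z-10\eps\ell,z+10\eps\ell]$.

\textup{(i)} Let $B$ be bounded, nondecreasing, and $M$-Lipschitz. Suppose that $B\in C^4(J)$, that $|B''|,|B'''|\le M$ on $J$, and that $\sup_J|B'|\sup_J|B^{(4)}|\le M$. Then
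\[
 \cT[B(\eps\,\cdot)](x)-B(z)=\eps^3\bigl(aB'B''+2B(1-B)\bigr)(z)+O_M(\eps^5).
\]

\textup{(ii)} For $x\ge10\ell$,
\[
 \cT G(x)-G(x)=\kappa_0\eps^3q(z)+\eps^5\bigl(N'+2\zeta(2)q^2\bigr)(z)+O(\eps^6).
\]
\end{lemma}

\begin{proof}
The series $j(s)=\sum_{n\ge1}e^{-ns}/n$ gives $\iint_\Omega s^m=m!\,\zeta(m+2)$ and
\[
 \iint_\Omega s^2t=\sum_{m,n\ge1}\frac1{mn(m+n)^3}=2\sum_{n>m\ge1}\frac1{n^4m}=4\zeta(5)-2\zeta(2)\zeta(3).
\]
The last step is Euler's evaluation of the double sum. For the function $B(\eps\,\cdot)$ we have $I_\pm(x)=\frac{\eps^2}2\iint_\Omega Q(\pm\eps)\dd s\dd t$, where $Q(r)=B'(z+rs)B'(z+rt)$. The part of $\Omega$ where $s\vee t>d$ has area $O(e^{-d})$. We may therefore discard or restore the part where $s\vee t>10\ell$ at a cost $O(\eps^9)$, even under a polynomial weight. On the rest we use Taylor's formula for $Q$, with
\[
 Q'(0)=(s+t)B'B'',\qquad Q'''(0)=(s^3+t^3)B'B^{(4)}+3st(s+t)B''B''' .
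\]
In (i), $|Q'''|\le C_M(s+t)^3$ on $[-\eps,\eps]$. Hence $I_+-I_-=a\eps^3B'B''+O_M(\eps^5)$, while $I_++I_-=O_M(\eps^2)$. In (ii), one more derivative is available, and
\begin{align*}
 I_+-I_-&=a\eps^3qq'+\eps^5\bigl(2\zeta(5)qq'''+(4\zeta(5)-2\zeta(2)\zeta(3))q'q''\bigr)+O(\eps^6),\\
 I_++I_-&=\zeta(2)\eps^2q^2+O(\eps^3).
\end{align*}
The coefficient of $\eps^5$ is $N'$. Now apply \eqref{eq:T} and \eqref{eq:ode}.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proposition}\label{prop:apriori}
We have $|v-\kappa_0\eps^2|\le C_0\eps^4\ell^4$. For a suitable translate $F$, the difference $\phi=F-G$ satisfies
\[
 \sup|\phi|=\tO(\eps^2),\qquad\int_{-\infty}^0|\phi|=\tO(\eps^2),\qquad\int_\R|\phi|=\tO(\eps).
\]
\end{proposition}

The proof uses two pairs of barriers, indexed by $i\in\{0,1\}$. The first pair controls the speed and the second controls the profile. Set
\[
 \chi=\chi_i,\qquad\alpha=\eps^2\ell^{4+i},\qquad w=\sqrt\alpha,\qquad x_0=\frac{z_0}\eps,\qquad x_1=\frac w{2\eps}\ge\frac{\ell^2}2,
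\]
and
\[
 G_\pm(x)=(\Psi\pm\alpha\chi)\bigl((\eps x)\vee(w/4)\bigr),\qquad\widetilde G_\pm=G_\pm\wedge1 .
\]
Proposition~\ref{prop:ode} gives $G_\pm'=(1+o(1))G'$ uniformly on $(x_1/2,\infty)$, so $G_\pm$ are nondecreasing. It also gives $|G_\pm-G|\le C\alpha$, $G_-(x_1)<0$, and $G_-(\infty)<1<G_+(\infty)$.

\begin{lemma}\label{lem:barrier}
Uniformly in $x\ge x_1-1$ and $|\tau|\le C_0\alpha$,
\[
 \cT G_\pm(x)-G_\pm\bigl(x+(\kappa_0+\tau)\eps^2\bigr)
 =\eps^3(\pm\alpha\cL\chi-\tau q)(\eps x)+o(\alpha\eps^3)+O\bigl(i\alpha\eps^2e^{-|x-x_0|}\bigr).
\]
\end{lemma}

\begin{proof}
First let $i=0$, and put $B=\Psi\pm\alpha\chi$ and $z=\eps x$. Since $\eps\ell=o(w)$, the interval $J$ lies in $(w/4,\infty)\cap[z/2,2z]$. On it,
\[
 |B'|\le C(z\wedge1),\qquad|B''|+|B'''|\le C,\qquad|B^{(4)}|\le C(1+\alpha z^{-3}).
\]
So Lemma~\ref{lem:taylor}(i) applies to $G_\pm$ with a fixed $M$, and its error is $O(\eps^5)=o(\alpha\eps^3)$. The translation increases $G_\pm(x)$ by $\eps^3(\kappa_0+\tau)B'(z)+O(\eps^6)$, and $\tau B'=\tau q+o(\alpha)$. By \eqref{eq:ode},
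\[
 aB'B''+2B(1-B)-\kappa_0B'=\pm\alpha\cL\chi+\alpha^2(a\chi'\chi''-2\chi^2).
\]
The last term is $O(\alpha^2\ell/w)=o(\alpha)$, which proves the claim.

For $i=1$, smooth $\chi_1$ by a fixed modification near $z_0$, made on the side of $z_0$ opposite to $z$. The previous computation applies to the modified function. The modification changes $G_\pm'$ by $O(\alpha\eps)$, and only at distance at least $d=|x-x_0|$ from $x$. It therefore changes $I_\pm(x)$ and the translated term by $O(\alpha\eps^2e^{-d})$.
\end{proof}

\begin{lemma}\label{lem:sliding}
Fix a sign, and for the sign $+$ assume that $v\ge\frac9{10}\kappa_0\eps^2$. There are a translate $F_\pm$ of $F$ and a point $x\ge x_1-1$ such that $\pm(\widetilde G_\pm-F_\pm)\ge0$ on $\R$ and, with $H=(F_\pm+\widetilde G_\pm)/2$,
\begin{equation}\label{eq:touch}
 0\le\cK_H|F_\pm-\widetilde G_\pm|(x)\le\pm\bigl(\cT G_\pm(x)-G_\pm(x+v)\bigr).
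\end{equation}
Moreover, $\int_{-\infty}^0F_+=\tO(\eps^2)$.
\end{lemma}

\begin{proof}
\emph{The sign $-$.} Every translate of $F$ exceeds $G_-=\widetilde G_-$ outside a compact set. Hence there is a least $s$ such that $F_-:=F(\cdot+s)\ge G_-$, and equality holds at some point $y$. Since $G_-(y)>0$, we have $y>x_1$. Put $x=y-v$, so that $\cT F_-(x)=G_-(x+v)$. We have $d_H\ge0$, because $1-G_-(\infty)\ge2\mu\alpha$ and $G_-(-\infty)\ge-2\mu\alpha$. Lemma~\ref{lem:difference} now gives \eqref{eq:touch}.

\emph{The sign $+$.} We attach an exponential left tail. Let
\[
 b=\frac{9\eps}{8w},\qquad E(x)=G_+(x_1)e^{b(x-x_1)},\qquad\overline G=E\wedge\widetilde G_+ .
\]
For $w/4\le z\le\sqrt w$, the function $\Psi+\alpha\chi$ equals $(1+o(1))\mu(z^2+w^2)$, and its derivative equals $(2+o(1))\mu z$. For $z\ge\sqrt w$, its logarithmic derivative is $O(w^{-1/2})$. Hence $(\log G_+)'\le(1+o(1))\eps/w<b$. It follows that $\overline G=E$ on $(-\infty,x_1]$ and $\overline G=\widetilde G_+$ on $[x_1,\infty)$.

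We have $b\to0$, $\delta/b=o(\eps^2)$, and $ab^2E(x_1)=(\frac{405}{512}+o(1))\kappa_0\eps^2$. So for $x\le x_1$,
\begin{equation}\label{eq:tail}
\begin{aligned}
 \cT(E\wedge1)-E
 &\le\frac{b^2E^2}2\iint_\Omega\bigl[(1+2\delta)e^{b(s+t)}-(1-2\delta)e^{-b(s+t)}\bigr]+2\delta E\\
 &=bE\bigl[(a+o(1))b^2E+2\delta/b\bigr]<vbE\le E(\cdot+v)-E .
\end{aligned}
\end{equation}

By \eqref{eq:wave}, every translate of $F$ is smaller than $\overline G$ outside a compact set. Hence there is a largest $s$ such that $F_+:=F(\cdot+s)\le\overline G$, and equality holds at some point $y$. Put $x=y-v$. If $y\le x_1$, then
\[
 E(y)=\cT F_+(x)\le\cT(E\wedge1)(x),
\]
contrary to \eqref{eq:tail}. Thus $y>x_1$ and $\cT F_+(x)=G_+(x+v)<1$. At $x$, truncating $G_+$ at $1$ only decreases $I_+$, so $\cT\widetilde G_+(x)\le\cT G_+(x)$. Since again $d_H\ge0$, Lemma~\ref{lem:difference} gives \eqref{eq:touch}. Finally, $\int_{-\infty}^0F_+\le E(0)/b=\tO(\eps^2)$.
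\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
\emph{Step 1: The speed.} Take $i=0$, and suppose that $\pm(v-\kappa_0\eps^2)>C_0\alpha\eps^2$ for one of the signs. Use the monotonicity of $G_\pm$ and Lemma~\ref{lem:barrier} with $\tau=\pm C_0\alpha$. The right side of \eqref{eq:touch} is then at most $\alpha\eps^3(\cL\chi_0-C_0q+o(1))<0$, a contradiction.

\emph{Step 2: The profile near $x_0$.} Take $i=1$. By Step 1, $\tau:=v\eps^{-2}-\kappa_0=o(\alpha)$. With $d=|x-x_0|$, the right side of \eqref{eq:touch} is at most $-\frac12\alpha\eps^3+C\alpha\eps^2e^{-d}$. In particular, $d\le2\ell$.

To bound the middle term of \eqref{eq:touch} from below, use $\mathrm dH\ge\frac12\mathrm d\widetilde G_\pm$ and change variables by $j$. We have $j(t)\le3\ell$ for $t\ge\eps^2$, and $\widetilde G_\pm'\ge c\eps$ within distance $5\ell$ of $x_0$. Therefore
\[
 c\eps\int_{|t|\ge\eps^2}|F_\pm-\widetilde G_\pm|(x+t)\,e^{-|t|}\dd t\le C\alpha\eps^2e^{-d}.
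\]
On $x+t\in[x_0,x_0+1]$ the weight is at least $e^{-d-1}$, and the omitted interval has length $2\eps^2\le\alpha$. Hence, for both signs,
\begin{equation}\label{eq:window}
 \int_{x_0}^{x_0+1}|F_\pm-G|\le C\alpha .
\end{equation}

\emph{Step 3: The uniform bound.} Choose $F=F_+$ and write $F_-=F(\cdot+s)$. If $s>0$, put $s'=s\wedge\frac12$. With all integrals taken over $[x_0,x_0+\frac12]$, \eqref{eq:window} gives
\[
 \int G(\cdot+s')\le\int F(\cdot+s')+C\alpha\le\int F_-+C\alpha\le\int G+C\alpha .
\]
So $\eps s'\le C\alpha$, which forces $s'=s$. Thus $s\le C\alpha/\eps$ in all cases. Since $G_-(\cdot-s)\le F\le G_+$ and $G'\le C\eps$, we obtain $|\phi|\le C\alpha$. The bound on $\int_{-\infty}^0|\phi|$ is part of Lemma~\ref{lem:sliding}.

\emph{Step 4: The $L^1$ bound.} Let $X=M\ell/\eps$, with $M$ so large that $\int_{X-1}^\infty(1-G)\le\eps^6$. By Step 3, $\int_{-\infty}^X|\phi|=\tO(\eps)$. Integrating \eqref{eq:ode} gives $2\delta\int G(1-G)=\kappa_0\eps^2$. On the other hand, \eqref{eq:mass} and \eqref{eq:wave} give $2\delta\int F(1-F)\le v$. Subtracting and using Step 1, we find $\int_X^\infty F(1-F)=\tO(\eps)$. As $F\ge1/2$ on $[X,\infty)$, this completes the proof.
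\end{proof}

\subsection{The second-order term}

Keep $F$, $\phi$, and $X$ as above, and write $v=(\kappa_0+\tau)\eps^2$, where $\tau=\tO(\eps^2)$. Put $H=(F+G)/2$ and $r=\cT G-G(\cdot+v)$. Lemma~\ref{lem:difference} and \eqref{eq:wave} give the exact equation
\begin{equation}\label{eq:phi}
 \phi(\cdot+v)=\cK_H\phi+r .
\end{equation}
Extend $\psi$ smoothly to $\R$ so that it vanishes on $(-\infty,-1]$, and put $f(x)=\psi(\eps x)$. We compute $\int fr$ in two ways.

\begin{lemma}\label{lem:residual}
We have $\int|r|=\tO(\eps^4)$ and
\[
 \int fr=(\kappa_1\eps^4-\tau\eps^2)\int_0^\infty\psi q+\tO(\eps^5).
\]
\end{lemma}

\begin{proposition}\label{prop:orthogonal}
We have $\int fr=\tO(\eps^5)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The two statements give $\tau\eps^2=\kappa_1\eps^4+\tO(\eps^5)$. With \eqref{eq:duality}, this is \eqref{eq:two-term}. The uniform bound in Proposition~\ref{prop:apriori} is \eqref{eq:profile}.
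\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
Both $g_+(x,y)$ and $g_-(x,y)$ lie within $\log2$ of $x$ or of $y$. Hence $r=0$ on $(-\infty,-1]$, and $\int_X^\infty|r|\le3\int_{X-1}^\infty(1-G)\le3\eps^6$. On $[-1,10\ell]$, the bound $q(z)\le C|z|$ gives $r=\tO(\eps^4)$, while $f-1=\tO(\eps)$. On $[10\ell,X]$, Lemma~\ref{lem:taylor}(ii) gives
\[
 r(x)=\bigl(\eps^5(N'+2\zeta(2)q^2)-\tau\eps^3q\bigr)(\eps x)+O(\eps^6).
\]
This proves the first claim. If the constant $M$ in $X$ is large enough, it also gives
\[
 \int(f-1)r=\int_0^\infty(\psi-1)\bigl(\eps^4(N'+2\zeta(2)q^2)-\tau\eps^2q\bigr)+\tO(\eps^5).
\]
We compute $\int r$ from \eqref{eq:mass}. Since $q$ is Lipschitz and integrable, the terms $I_\pm$ for $G$ satisfy
\[
 \int(I_++I_-)=\eps\iint_\Omega\int_\R q(z)q(z+\eps(t-s))\dd z\dd s\dd t=\zeta(2)\eps\int q^2+O(\eps^2).
\]
Hence $\int r=-\tau\eps^2+2\zeta(2)\eps^4\int q^2+O(\eps^5)$. Add the two formulas, and use $\int q=1$, $\int_0^\infty(\psi-1)N'=-\int_0^\infty\psi'N$, and \eqref{eq:kappa1}.
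\end{proof}

For Proposition~\ref{prop:orthogonal} we need an energy estimate. Recall the constant $K$ from Proposition~\ref{prop:ode}(a).

\begin{lemma}\label{lem:energy}
We have
\[
 \int_\R\int_0^\infty e^{-K\eps(x\vee0)}e^{-t/2}\bigl(\phi(x+t)-\phi(x)\bigr)^2\dd t\dd x=\tO(\eps^4).
\]
\end{lemma}

\begin{proof}
Let $P$ be the operator $\cK_H$ with both factors $1\pm2\delta$ replaced by $1$. It is a Markov kernel. It preserves Lebesgue measure, by \eqref{eq:adjoint} with a constant test function and the identity $g_++g_-=x+y$. By \eqref{eq:phi},
\[
 \int|\phi(\cdot+v)-P\phi|\le2\delta\int|\phi|+\int|r|=\tO(\eps^4).
\]
Since $\sup|\phi|=\tO(\eps^2)$, it follows that
\begin{equation}\label{eq:variance}
 \int\bigl[P(\phi^2)-(P\phi)^2\bigr]=\int\bigl[\phi(\cdot+v)^2-(P\phi)^2\bigr]=\tO(\eps^6).
\end{equation}
The first integrand is the variance of $\phi$ under $P(x,\cdot)$. Let $x\ge1$. As $\mathrm dH\ge\frac12\mathrm dG$, Proposition~\ref{prop:ode}(a) shows that $P(x,\cdot)$ dominates $c\eps^2e^{-K\eps x}$ times Lebesgue measure on $[x+1,x+3]$. The variance is therefore at least
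\[
 c\eps^2e^{-K\eps x}\int_{x+1}^{x+2}\int_0^1\bigl(\phi(y+t)-\phi(y)\bigr)^2\dd t\dd y .
\]
Put $S(t)=\int_3^\infty e^{-K\eps y}(\phi(y+t)-\phi(y))^2\dd y$. Integrating over $x\ge1$ and using \eqref{eq:variance} gives $\int_0^1S=\tO(\eps^4)$. By the triangle inequality, $S(nt)\le n^2e^{K\eps n}S(t)$ for $t\le1$, so $\int_0^nS\le n^3e^{K\eps n}\int_0^1S$. Hence $\int_0^\infty e^{-t/2}S(t)\dd t=\tO(\eps^4)$, which handles $x\ge3$. The region $x<3$ contributes at most $C\int_{-\infty}^0\phi^2+C\sup\phi^2=\tO(\eps^4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orthogonal}]
Put $\Lambda=\Lambda_++2\delta\Lambda_-$. Multiply \eqref{eq:phi} by $f$ and apply \eqref{eq:adjoint} with $\mathrm dH=\mathrm dG+\frac12\mathrm d\phi$. After an integration by parts in $y$, we get
\begin{equation}\label{eq:split}
 \int fr=-\int\phi\,U+\frac12\iint\phi(x)\phi(y)\,\partial_y\Lambda(x,y)\dd x\dd y,
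\end{equation}
where $U(x)=\int\Lambda(x,y)\dd G(y)-f(x-v)$.

\emph{Step 1: The linear term.} Write $z=\eps x$ and $t=y-x$, and let $h(t)=\log(1+e^{-t})$ for all real $t$. Then $g_\pm=x\pm h(\mp t)$ and $\partial_xg_\pm=e^{-h(\mp t)}$. Taylor's formula gives
\begin{align*}
 \Lambda_+&=\psi(z)+\eps\psi'(z)e_1(t)+\tfrac12\eps^2\psi''(z)e_2(t)+O(\eps^3e^{-|t|/2}),\\
 \Lambda_-&=\psi(z)\tanh(t/2)+O(\eps),
\end{align*}
where $e_m(t)=h(-t)^me^{-h(-t)}+(-h(t))^me^{-h(t)}$. The function $e_1$ is odd and equals $-(h(t)h(-t))'$. The substitutions $u=e^{-h(t)}$ and $u=h(t)$ give, respectively,
\[
 \int te_1=\int h(t)h(-t)\dd t=\int_0^1\frac{\log u\log(1-u)}{u(1-u)}\dd u=a,\qquad
 \int e_2=2\int_0^\infty\frac{u^2\dd u}{e^u-1}=2a .
\]
We integrate against $\mathrm dG(y)=\eps q(z+\eps t)\dd t$. Note that $\int\tanh(t/2)\dd G(y)=1-2\Psi(z)+O(\eps)$. For $x\ge10\ell$ we obtain
\[
 U(x)=\eps^3\bigl(aq'\psi'+aq\psi''+2(1-2\Psi)\psi+\kappa_0\psi'\bigr)(z)+O(\eps^4)=O(\eps^4),
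\]
by \eqref{eq:adjoint-ode}. Since $q$ is Lipschitz on $\R$, the same expansion gives $U=O(\eps^3)$ everywhere. Proposition~\ref{prop:apriori} now yields
\[
 \int|\phi U|\le C\eps^4\int|\phi|+C\eps^3\int_{-\infty}^{10\ell}|\phi|=\tO(\eps^5).
\]

\emph{Step 2: The quadratic term.} Differentiation gives
\[
 \partial_y\Lambda_\pm=\frac{(f'+f)(g_-)\pm(f'-f)(g_+)}{4\cosh^2(t/2)} .
\]
The contribution of $2\delta\Lambda_-$ to \eqref{eq:split} is thus at most $C\delta\int\phi^2=\tO(\eps^6)$.

The kernel $\partial_y\Lambda_+$ is symmetric in $(x,y)$. Its integral in $y$ vanishes, because $\Lambda_+\to f(x)$ as $y\to\pm\infty$. Therefore
\[
 \iint\phi(x)\phi(y)\,\partial_y\Lambda_+=-\iint_{x<y}\bigl(\phi(y)-\phi(x)\bigr)^2\partial_y\Lambda_+ .
\]
For $x<y$, we have $x-1\le g_-\le g_+\le y+1$. Proposition~\ref{prop:ode}(b) bounds $|f'|$ by $C\eps e^{-K\eps(x\vee0)}$ on $[x-1,\infty)$. Hence $|\partial_y\Lambda_+|\le C\eps e^{-K\eps(x\vee0)}e^{-t/2}$, and the last integral is $\tO(\eps^5)$ by Lemma~\ref{lem:energy}.
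\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:ode}}\label{app}

We use the following facts from \cite[Proposition A.6, Lemmas A.4 and B.2]{DHLZ}:
\[
 W_*(u)\sim\sqrt{2\lambda_*u}\quad(u\downarrow0),\qquad
 W_*(u)\sim\frac{1-u}{\lambda_*}\quad(u\uparrow1),\qquad W_*\in C^4((0,1]).
\]
They show that $\Psi$ is a well-defined CDF with $0<\Psi<1$ on $(0,\infty)$. There it is smooth and $q=\zeta(3)^{-1/3}W_*(\Psi)$, which gives \eqref{eq:ode}.

\begin{proof}[Proof of \textup{(a)}]
We have $aq'=\kappa_0-2(1-\Psi)\Psi/q$, and both $q$ and $\Psi/q$ tend to $0$ as $z\downarrow0$. So $\Psi\in C^2([0,\infty))$ and $q'(0)=2\mu$. Suppose that $\Psi\in C^{m+2}([0,\infty))$. Then $\Psi/z^2$ and $q/z$ are of class $C^m$ up to $0$, and the latter is positive. Hence
\[
 (\Psi/q)'=1-q'\,\frac{\Psi/z^2}{(q/z)^2}
\]
is of class $C^m$, and the formula for $q'$ gives $\Psi\in C^{m+3}$. By induction, $\Psi$ is smooth on $[0,\infty)$.

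On $[1,\infty)$, the ratio $q/(1-\Psi)$ lies between two positive constants. Differentiating $q=\zeta(3)^{-1/3}W_*(\Psi)$ gives $|q^{(m)}|\le Cq$ there for $m\le4$. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
The function $-\psi'/\psi=2\Psi(1-\Psi)/(aq^2)$ is smooth on $[0,\infty)$ by (a). By \eqref{eq:ode} it equals $(\kappa_0/a-q')/q$. It tends to infinity, and it and its first two derivatives are $O(1/q)=O(e^{Kz})$ at infinity. This gives the decay. From $aq\psi'=(aq'-\kappa_0)\psi$ and the derivative of \eqref{eq:ode}, we get
\[
 a(q\psi')'+\kappa_0\psi'=(aq'\psi)'=\frac\psi q\bigl(a(qq')'-\kappa_0q'\bigr)=-2(1-2\Psi)\psi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Differentiating \eqref{eq:ode} gives $\cL q=0$. Consequently $\cL(qg)=\psi^{-1}(aq^2\psi g')'$ for every smooth $g$. For $0<z\le z_0$, define
\[
 \chi_1(z)=q(z)\Bigl(\frac{1\vee2\mu}{q(z_0)}+\int_z^{z_0}\frac{\kappa_0\mu+\int_0^y\psi}{aq(y)^2\psi(y)}\dd y\Bigr),
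\]
and put $\chi_1=1\vee2\mu$ on $[z_0,\infty)$. Then $\cL\chi_1=-1$ on the first interval. On the second, $\cL\chi_1=2(1-2\Psi)\chi_1\le-1$.

The integrand is $y^{-2}$ times a smooth function whose value at $0$ is $a\mu/\kappa_0=1/2$. Since $q(z)\sim2\mu z$, it follows that $\chi_1(z)=P_1(z)+P_2(z)\,z\log z$, where $P_1,P_2$ are smooth on $[0,z_0]$ and $P_1(0)=\mu$. This gives the behavior at $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~J. Aldous and A.~Bandyopadhyay, \emph{A survey of max-type recursive distributional equations}, Ann. Appl. Probab. \textbf{15} (2005), 1047--1110.

\bibitem{AC} A.~Auffinger and D.~Cable, \emph{Pemantle's min-plus binary tree}, arXiv:1709.07849.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{CDDS} X.~Chen, B.~Derrida, T.~Duquesne, and Z.~Shi, \emph{The distance on the slightly supercritical random series--parallel graph}, Adv. Appl. Probab. \textbf{58} (2026), 80--121.

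\bibitem{CDS} X.~Chen, T.~Duquesne, and Z.~Shi, \emph{Hipster random walks, random series--parallel graphs and random homogeneous systems}, arXiv:2511.16880.

\bibitem{DHLZ} R.~Ding, Z.~He, Y.~Liang, and Y.~Zheng, \emph{Distance and resistance on random series--parallel graphs: logarithmic speeds and near-critical asymptotics}, arXiv:2609.23802.

\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GGP} I.~Galis, O.~Gurel-Gurevich, and Y.~Peled, \emph{Effective resistance in random hierarchical networks}, arXiv:2612.15319.

\bibitem{HJ} B.~M. Hambly and J.~Jordan, \emph{A random hierarchical lattice: the series--parallel graph and its properties}, Adv. Appl. Probab. \textbf{36} (2004), 824--838.

\bibitem{HH} H.~Hennion and L.~Herv\'e, \emph{Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi-compactness}, Lecture Notes in Math. 1766, Springer, 2001.

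\bibitem{KKT} M.~Khristoforov, V.~Kleptsyn, and M.~Triestino, \emph{Stationary random metrics on hierarchical graphs via $(\min,+)$-type recursive distributional equations}, arXiv:1310.6116.

\bibitem{Mor} P.~S. Morfe, \emph{Analysis of a class of recursive distributional equations including the resistance of the series--parallel graph}, arXiv:2511.11036.

\bibitem{Ner} Z.~Neroli, \emph{Iterated graph systems (III): Alexander--Orbach conjecture on hierarchical lattices}, arXiv:2610.16875.

\end{thebibliography}
\end{document}
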